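\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\z}{\mathbb Z}
\newcommand{\re}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\lo}{\rightarrow}
\newcommand{\p}{\dim_{\z[1/p]}}
\newcommand{\black}{\blacksquare}

\begin{document}

\title{\bf Raising the dimension of a topological group by factoring out a compact subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed subgroup $H$ of a locally compact group $G$ satisfies $\dim G=\dim H+\dim G/H$.
We consider whether this formula, or at least the inequality $\dim G/H\leq \dim G$,
remains true when $H$ is compact and $G$ is an arbitrary separable metrizable group.
The answer is negative.
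\\
{\bf Theorem (A).} For all $1\leq m<n\leq\infty$ there are a separable metrizable group $G$ and a
compact $0$-dimensional subgroup $H$ with $\dim G=m$ and $\dim G/H=n$. $\black$

This determines all the pairs $(\dim G,\dim G/H)$ that occur for compact $0$-dimensional $H$.
The inequality fails for abelian groups too.
\\
{\bf Theorem (B).} For all $1\leq m<n\leq 2m$ the group $G$ can be chosen precompact and abelian,
with $H$ a product of $n-m$ copies of the $p$-adic integers. $\black$

Theorem (A) is derived from the next two results, in which $C(h)$ is the centralizer of $h$ in $H$.
\\
{\bf Theorem (C).} Let a compact metrizable $0$-dimensional group $H$ act freely on an $m$-dimensional compactum $X$.
Assume that $X/H$ is a countable union of finite dimensional compacta and that $\dim X/C(h)\leq m$ for all $h\neq 1$.
Then $H$ is a subgroup of a separable metrizable group $G$ with $\dim G=m$ and $\dim G/H=\dim X/H$. $\black$
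\\
{\bf Theorem (D).} Every continuum $Y$ with $\p Y\leq 1$ is the orbit space of a free action of a metrizable pro-$p$ group $H$
on a continuum $X$ such that $\dim X\leq 1$ and $\dim X/C(h)\leq 1$ for all $h\neq 1$. $\black$
\end{abstract}

\section{Introduction}

One of the basic results on the dimension of topological groups is the formula
$$\dim G=\dim H+\dim G/H \eqno(*)$$
for a closed subgroup $H$ of a locally compact group $G$, see Yamanoshita \cite{yamanoshita} and Nagami \cite{nagami}.
Some compactness is needed here: Arhangel'skii \cite{arh-zero} showed that every topological group is a quotient of a
$0$-dimensional one. It is natural to ask if it suffices to impose compactness on the subgroup alone.

If $H$ is compact then the projection $G\lo G/H$ is both open and closed, and many properties pass between $G$ and $G/H$,
see \cite{arh-quotients, arh-tkachenko}. For a separable metrizable $G$ this gives three pieces of evidence for $(*)$:

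(a) $\dim G\leq \dim H+\dim G/H$, by the Hurewicz theorem on closed maps;

(b) if $\dim G=0$ then $\dim G/H=0$, because clopen sets project to clopen sets;

(c) $(*)$ holds if $H$ is a Lie group, because the projection is then locally trivial by Gleason's theorem \cite{gleason}.
\\
What remains is the reverse of (a) for groups of positive dimension and subgroups that are not Lie groups. We know of no earlier
proof or counterexample, even for the weaker inequality $\dim G/H\leq\dim G$.

Compact $0$-dimensional groups acting on compacta (compact metrizable spaces) are known to raise dimension.
The first example is due to Kolmogorov \cite{kolmogorov}; for later ones see Raymond and Williams \cite{raymond-williams},
Dranishnikov and West \cite{dranishnikov-west} and Levin \cite{levin-rational, levin-free}.
One cannot get an example among groups just by letting such a compactum generate a group freely, because the words of growing length
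form sets of growing dimension. We get around this by keeping a carefully chosen subset of the orbits, and prove

\begin{theorem}
\label{main}
For all $1\leq m<n\leq\infty$ there are a separable metrizable group $G$ and a
compact $0$-dimensional subgroup $H$ of $G$ with $\dim G=m$ and $\dim G/H=n$.
\end{theorem}
In particular a $1$-dimensional group can have an infinite dimensional coset space modulo a compact subgroup.
The pairs with $m=n$ are realized by the trivial subgroup. Thus for compact $0$-dimensional $H$ there are
no restrictions on the pair $(\dim G,\dim G/H)$ besides (a) and (b).
Since the spaces are separable metrizable, the theorem holds equally for ${\rm ind}$ and ${\rm Ind}$.

The subgroup constructed in Theorem \ref{main} is not normal. For quotient groups we have the following result,
in which $p$ is any prime and $A_p$ is the group of $p$-adic integers.

\begin{theorem}
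\label{abelian}
For all integers $1\leq m<n\leq 2m$ there are a precompact metrizable abelian group $G$ and a subgroup $H$
topologically isomorphic to $(A_p)^{n-m}$ with $\dim G=m$ and $\dim G/H=n$.
\end{theorem}

For an element $h$ of a group $H$ let $C(h)$ be its centralizer in $H$. The passage from actions to groups is made by

\begin{theorem}
\label{realization}
Let a compact metrizable $0$-dimensional group $H$ act freely on a compactum $X$ with $\dim X=m<\infty$.
Assume that $X/H$ is a countable union of finite dimensional compacta and that $\dim X/C(h)\leq m$ for all $h\neq 1$.
Then $H$ is a topological subgroup of a separable metrizable group $G$ with $\dim G=m$ and $\dim G/H=\dim X/H$.
\end{theorem}
The centralizers appear because the conjugates $xhx^{-1}$, $x\in X$, form a copy of $X/C(h)$ in the group generated by $H$ and $X$.
Actions that meet this condition are supplied by the next theorem, where $\p$ is the cohomological dimension with coefficients in $\z[1/p]$.

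\begin{theorem}
\label{covering}
Every metrizable continuum $Y$ with $\p Y\leq 1$ is the orbit space of a free action of a metrizable pro-$p$ group $H$
on a metrizable continuum $X$ such that $\dim X\leq 1$ and $\dim X/C(h)\leq 1$ for all $h\neq 1$.
\end{theorem}

Levin \cite{levin-rational} proved that compacta of rational dimension $1$ are orbit spaces of free actions
of Cantor groups on $1$-dimensional compacta, so the new part of Theorem \ref{covering} is the one about centralizers.
Its proof refines the observation in \cite[Section 1]{levin-free} that $H^1(Y;\z/p)\neq 0$ whenever $\p Y=1<\dim Y$.
For Theorem \ref{abelian} we use the Kolmogorov--Pontrjagin surfaces as presented in \cite{levin-free}, together with
the triviality of the circle bundles over them noted there.

The choice of orbits is made by transfinite induction, following the method of Anderson and Keisler \cite{anderson-keisler},
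who constructed $n$-dimensional spaces all of whose powers are $n$-dimensional. No axioms beyond ZFC are used.
The method does not produce complete groups, and we leave open

\begin{question}
Can $G$ in Theorem \ref{main} be a Polish group? Can $H$ be normal when $n>2m$?
\end{question}

We use the following classical theorems on separable metrizable spaces, see \cite{engelking}.
\begin{itemize}
\item {\it Sum theorem.} A countable union of closed subsets of $\dim\leq d$ is of $\dim\leq d$.
\item {\it Decomposition theorem.} A union of $d+1$ subsets of $\dim\leq 0$ is of $\dim\leq d$.
\item {\it Enlargement theorem.} Every subset lies in a $G_\delta$-subset of the same dimension.
\item {\it Hurewicz theorem.} If $P\lo R$ is a closed map with fibers of $\dim\leq d$ then $\dim P\leq \dim R+d$.
\end{itemize}
Groups act on the right and cohomology is \v Cech cohomology.

\section{Proof of Theorem \ref{covering}}

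For an open subset $V$ of a compactum $Z$ write $H^*_c(V)=H^*(Z,Z\setminus V)$.
We need three standard facts, see \cite{dranishnikov-survey}.
\begin{enumerate}
\item[(1)] A compactum is of $\dim\leq 1$ if and only if every map from a closed subset to $S^1$ extends over it.
\item[(2)] If $\p Z\leq 1$ then $H^2_c(V;\z)\otimes\z[1/p]=H^2_c(V;\z[1/p])=0$, that is, $H^2_c(V;\z)$ is a $p$-torsion group,
for every open $V\subset Z$.
\item[(3)] If a map of compacta $Z\lo Y$ has $0$-dimensional fibers then $\p Z\leq\p Y$.
\end{enumerate}

\begin{lemma}
\label{pro-p}
Every metrizable continuum $Y$ is the orbit space of a free action of a metrizable pro-$p$ group $H$ on a metrizable continuum $X$ with $H^1(X;\z/p)=0$.
\end{lemma}
{\bf Proof.} Suppose first that $Y$ is a pointed connected finite polyhedron. Let $H$ be the pro-$p$ completion of $\pi_1(Y)$ and
let $X$ be the inverse limit of the countably many pointed connected regular coverings $Y'\lo Y$ of $p$-power degree.
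Then $X$ is a continuum on which $H$ acts freely with orbit space $Y$.
A class in $H^1(Y';\z/p)$ is a homomorphism $\pi_1(Y')\lo\z/p$. The kernels of its finitely many $\pi_1(Y)$-conjugates intersect in a normal
subgroup of $\pi_1(Y)$ of $p$-power index, and the class vanishes on the corresponding covering. Hence $H^1(X;\z/p)=0$.

The pair $(X,H)$ is functorial with respect to pointed maps. In general, write $Y$ as the limit of an inverse sequence of pointed
connected finite polyhedra $Y_i$, and let $X$ and $H$ be the limits of the corresponding $X_i$ and $H_i$.
Then $X$ is a continuum, and $H^1(X;\z/p)=0$ by continuity. A fiber of $X\lo Y$ is an inverse limit of non-empty compacta on which the groups $H_i$ act
freely and transitively. So it is non-empty and $H$ acts on it freely and transitively. $\black$
\\\\
{\bf Proof of Theorem \ref{covering}.} Take $X$ and $H$ from Lemma \ref{pro-p} and let $h\neq 1$.
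Choose an open normal subgroup $N$ of $H$ with $h\notin N$, and put $C'=C(h)\cap N$ and $Z=X/C'$.
The map $Z\lo X/C(h)$ is a finite covering, so it suffices to show that $\dim Z\leq 1$. By (3), $\p Z\leq 1$.

Since $h$ commutes with $C'$, it induces a homeomorphism $\eta:Z\lo Z$. This homeomorphism has no fixed points, because
the action is free and $h\notin C'$.

We claim that $\eta$ acts trivially on $H^1(Z;\z/p)$. Represent a class by a principal $\z/p$-bundle $E\lo Z$.
Its pull-back to $X$ is trivial, so the projection $X\lo Z$ lifts to a map $s:X\lo E$. As $X$ is connected, for every $c\in C'$
there is $\phi(c)\in\z/p$ such that $s(xc)=s(x)+\phi(c)$ for all $x$. Then $s(xch)=s(xhc)=s(xh)+\phi(c)$. Therefore
$$s(x)+t\longmapsto s(xh)+t,\qquad x\in X,\ t\in\z/p,$$
is a well-defined bundle map $E\lo E$ covering $\eta$. This proves the claim.

Suppose that $\dim Z\geq 2$. By the sum theorem there are a closed set $F$ with $\dim F\geq 2$ and an open set $O\supset F$ with $O\cap\eta^{-1}(O)=\emptyset$.
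By (1) some map from a closed set $B\subset F$ to $S^1$ does not extend over $F$. Extend it by a constant over $Z\setminus O$, and put $V=O\setminus B$.
We obtain a map $Z\setminus V\lo S^1$ that does not extend over $Z$, and hence $H^2_c(V;\z)\neq 0$.
By (2) this group has an element of order $p$. Thus there is $a\in H^1_c(V;\z/p)$ whose integral Bockstein $\beta a\in H^2_c(V;\z)$ is non-zero.

Let $U$ be the disjoint union of $V$ and $\eta^{-1}(V)$ and consider
$$b=(a,-\eta^*a)\in H^1_c(V;\z/p)\oplus H^1_c(\eta^{-1}(V);\z/p)=H^1_c(U;\z/p).$$
Then $\beta b\neq 0$. By the claim, the image of $b$ in $H^1(Z;\z/p)$ is zero. Hence $b$ is the coboundary of a locally constant function
$Z\setminus U\lo\z/p$. Such a function lifts to a locally constant integer-valued function. So $b$ is the reduction of an integral class
and $\beta b=0$, a contradiction.

To show that $\dim X\leq 1$, repeat the last two paragraphs with $Z=O=F=X$, $U=V$ and $b=a$, using $H^1(X;\z/p)=0$ in place of the claim. $\black$

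\section{Auxiliary constructions}

\subsection{Zeros on the fibers of a map}

The following lemma is a simple relative of the theorems on generic finite-to-one maps, compare \cite{tuncali-valov}.

\begin{lemma}
\label{zeros}
Let $g:P\lo R$ be a map of compacta with $\dim R\leq a<\infty$ and with fibers of $\dim\leq d<\infty$.
Then the maps $F:P\lo\re^{d+1}$ that have at most $a$ zeros on every fiber of $g$ form a residual subset of $C(P,\re^{d+1})$.
\end{lemma}
{\bf Proof.} Fix pairwise disjoint closed sets $A_0,\dots,A_a\subset P$, and let $\mathcal O$ be the set of all $F$ with
$$\bigcap_{i=0}^a g\big(A_i\cap F^{-1}(0)\big)=\emptyset .$$
By compactness $\mathcal O$ is open. Let us show that it is dense.

Take any $F$ and $\epsilon>0$. For $r\in R$ we have $\dim g^{-1}(r)\leq d$. So there is $F_r:P\lo\re^{d+1}$ which is $\epsilon$-close to $F$ and has no zeros on $g^{-1}(r)$.
Then $F_r$ has no zeros over some neighborhood $U_r$ of $r$. Since $\dim R\leq a$, the cover $\{U_r\}$ is refined by a finite closed cover
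${\mathcal B}_0\cup\dots\cup{\mathcal B}_a$ in which every family ${\mathcal B}_i$ consists of pairwise disjoint sets.
The closed sets $A_i\cap g^{-1}(B)$, where $0\leq i\leq a$ and $B\in{\mathcal B}_i$, are pairwise disjoint.
On each of them put $F'=F_r$ for some $r$ with $B\subset U_r$, and extend $F'$ over $P$ keeping it $\epsilon$-close to $F$.
Every point of $R$ lies in a member of some ${\mathcal B}_i$, and $F'$ has no zeros in $A_i$ over this point. Thus $F'\in\mathcal O$.

Now let $A_0,\dots,A_a$ run through the pairwise disjoint closures of members of a countable base of $P$.
A map lying in all the resulting sets $\mathcal O$ cannot have $a+1$ zeros on one fiber. $\black$

\begin{proposition}
\label{removal}
Let $g_j:P\lo R_j$, $1\leq j\leq l$, be maps from a compactum to finite dimensional compacta, all with fibers of $\dim\leq d<\infty$.
Then there is a set $Z\subset P$ such that $\dim(P\setminus Z)\leq d$ and $Z$ meets every fiber of every $g_j$ in a countable set.
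\end{proposition}
{\bf Proof.} We may assume that $P\neq\emptyset$. In the completely metrizable space $C(P,\re)^{\N}$, the sequences that are dense in $C(P,\re)$ form a residual set.
By Lemma \ref{zeros} and the Baire theorem there is a dense sequence $f_1,f_2,\dots$ such that any $d+1$ of its terms (with distinct indices)
have only finitely many common zeros on every fiber of every $g_j$.
Let $Z$ be the set of points at which at least $d+1$ terms vanish. It meets every fiber in a countable set.

For a finite $I\subset\N$ let $M_I$ be the set of points $x$ such that $f_i(x)=0$ exactly when $i\in I$.
Let $x\in M_I$ and let $O$ be an open neighborhood of $x$ in $P$. The functions $f_i$, $i\notin I$, are still dense in $C(P,\re)$, so one of them is negative at $x$ and positive outside $O$.
It has no zeros on $M_I$, and hence the set where it is negative is a clopen neighborhood of $x$ in $M_I$ contained in $O$.
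Thus $\dim M_I\leq 0$.

Let $M_t$ be the union of the sets $M_I$ with $|I|=t$. Each of these sets is closed in $M_t$, so $\dim M_t\leq 0$ by the sum theorem.
Since $P\setminus Z=M_0\cup\dots\cup M_d$, the decomposition theorem gives $\dim (P\setminus Z)\leq d$. $\black$

\subsection{Choosing the orbits}

Let $Y$ be a compactum. By a {\it box} over $Y$ we mean a product $D=D_1\times\dots\times D_l$, $l\geq 1$, of pairwise disjoint
finite dimensional compacta lying in $Y$. A {\it line} in $D$ is a subset obtained by fixing all the coordinates but one.
For $S\subset Y$ let $D(S)$ be the set of points of $D$ all of whose coordinates belong to $S$.
We call $S$ {\it thick} if it meets every uncountable closed subset of $Y$.

If $Y$ is a countable union of finite dimensional compacta $Y_i$, we denote by $\mathcal D$ the countable family of the intersections of the sets $Y_i$
with the closures of the members of a fixed countable base of $Y$. Any finitely many distinct points of $Y$ lie in pairwise disjoint members of $\mathcal D$.

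\begin{proposition}
\label{selection}
Let $Y$ be an uncountable compactum. Suppose we are given countably many triples $(P,\lambda,d)$, where $P$ is a compactum,
$\lambda:P\lo D$ is a map to a box over $Y$, and $d\geq 0$ is an integer such that the preimage under $\lambda$ of every line is of $\dim\leq d$.
Then there is a thick set $S\subset Y$ such that $\dim\lambda^{-1}(D(S))\leq d$ for each of these triples.
\end{proposition}
{\bf Proof.} For each triple apply Proposition \ref{removal} to the maps obtained from $\lambda$ by forgetting one coordinate.
We get $Z\subset P$ such that $\dim(P\setminus Z)\leq d$ and $\lambda(Z)$ meets every line in a countable set.
Call $T\subset Y$ admissible if $D(T)\cap\lambda(Z)=\emptyset$ for all the triples. In this case $\lambda^{-1}(D(T))\subset P\setminus Z$.
So it suffices to find a thick admissible set.

The empty set is admissible, and so is the union of a chain of admissible sets.
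Let $T$ be admissible with $|T|<2^{\aleph_0}$, and suppose that $T\cup\{y\}$ is not admissible.
The coordinates of a point of a box are distinct. Hence, for one of the triples, some point of $\lambda(Z)$ has one coordinate equal to $y$ and all the others in $T$.
There are at most $|T|+\aleph_0$ lines whose fixed coordinates are in $T$, and each of them contains only countably many points of $\lambda(Z)$.
Thus $T\cup\{y\}$ is admissible for all but fewer than $2^{\aleph_0}$ points $y$.

List the uncountable closed subsets of $Y$ as $A_\alpha$, $\alpha<2^{\aleph_0}$. Each of them has cardinality $2^{\aleph_0}$.
So we can choose $y_\alpha\in A_\alpha$ by transfinite induction, keeping $\{y_\beta:\beta\leq\alpha\}$ admissible.
The set $S$ of all the points $y_\alpha$ is as required. $\black$
\\

Let $K$ denote the Cantor set. A factor $K$ prevents thick sets from losing dimension. This device goes back to the classical constructions of
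totally disconnected spaces of large dimension, see \cite{engelking}.

\begin{lemma}
\label{thick}
Let $q:X\lo Y$ be a map of compacta and let $S$ be a thick subset of $Y\times K$.
Then $\dim(q\times{\rm id})^{-1}(S)=\dim X$ and $\dim S=\dim Y$.
\end{lemma}
{\bf Proof.} Put $S'=(q\times{\rm id})^{-1}(S)$. Clearly $\dim S'\leq\dim X$. If the inequality is strict, enlarge $S'$ to a $G_\delta$-set $M\subset X\times K$ with $\dim M<\dim X$.
The complement of $M$ is $\sigma$-compact and meets $X\times\{t\}$ for every $t\in K$. So it contains a compactum $A$ with uncountable projection to $K$.
Then $(q\times{\rm id})(A)$ is an uncountable closed set that misses $S$, a contradiction.
The second equality is the case $q={\rm id}$ of the first one. $\black$

\section{Proof of Theorem \ref{realization}}

Replace $X$ by $X\times K$ with the trivial action on $K$. This changes neither the hypotheses nor the dimensions involved.
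Let $q:X\lo Y=X/H$ be the projection and let $n=\dim Y$. By Lemma \ref{thick},
$$\dim q^{-1}(S)=m\quad\mbox{and}\quad\dim S=n\qquad\mbox{for every thick }S\subset Y.\eqno(**)$$
{\bf The ambient group.} Let $\Gamma$ be the group generated by the set $H\sqcup X$, subject to the relations of $H$ and to the relations saying that
the product of $x\in X$ and $h\in H$ is the point $xh\in X$.
Since the action is free, a choice of one point in every orbit identifies $\Gamma$ with the free product $H*F(Y)$, where $F(Y)$ is the free group on the set $Y$.

Consider words
$$w=h_0x_1^{\epsilon_1}h_1\cdots x_k^{\epsilon_k}h_k,\qquad k\geq 1,\quad h_i\in H,\quad x_i\in X,\quad\epsilon_i=\pm1 .$$
Call $w$ {\it reduced} if for no $1\leq i<k$ one of the following holds:

$\bullet$ $\epsilon_i=1$, $\epsilon_{i+1}=-1$ and $x_ih_i=x_{i+1}$;

$\bullet$ $\epsilon_i=-1$, $\epsilon_{i+1}=1$, $q(x_i)=q(x_{i+1})$ and $h_i=1$.
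\\
By the normal form theorem for free products, the elements of $\Gamma\setminus H$ are exactly those represented by reduced words.
Such an element determines $k$, the signs $\epsilon_i$ and the points $q(x_i)$. Once points $x_i$ in these orbits are chosen, it determines $h_0,\dots,h_k$ too.
Replacing $x_i$ by $x_ia$, $a\in H$, has the following effect:
$$h_i\mapsto a^{-1}h_i\ \mbox{ if }\epsilon_i=1,\qquad h_{i-1}\mapsto h_{i-1}a\ \mbox{ if }\epsilon_i=-1.\eqno(\dagger)$$

\begin{lemma}
\label{topology}
$\Gamma$ has a separable metrizable group topology in which the inclusions of $H$ and $X$ are topological embeddings.
\end{lemma}
{\bf Proof.} Let $A$ be the compactum $H\sqcup X\sqcup X^{-1}$ and let $N_r\subset A^r$ be the set of strings whose product in $\Gamma$ is $1$.
We show by induction that $N_r$ is closed. This is clear for $r=1$. Let $M\subset A^3$ be the compact set of all triples of the forms
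$$(1,a,a),\quad (a,1,a),\quad (h,h',hh'),\quad (x,h,xh),$$
$$(h,x^{-1},(xh^{-1})^{-1}),\quad (x^{-1},xh,h),\quad (x,x^{-1},1),$$
where $a\in A$, $x\in X$ and $h,h'\in H$. In each triple the third entry is the product of the first two.
Suppose that $r\geq2$ and no two adjacent letters of a string in $A^r$ are the first two entries of a triple in $M$.
Then, after inserting $1$'s, the string becomes a reduced word, and so it is not in $N_r$.
Thus a string is in $N_r$ if and only if it can be shortened by a triple of $M$ to a string in $N_{r-1}$.
This exhibits $N_r$ as a finite union of projections of compact sets.

Consequently, having the same product is a closed equivalence relation on $A^r$. So the set $\Gamma_r\subset\Gamma$ of products of $r$ letters is
a compactum in the quotient topology. The inclusions $\Gamma_r\subset\Gamma_{r+1}$, the inversion of $\Gamma_r$ and the multiplication
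$\Gamma_r\times\Gamma_r\lo\Gamma_{2r}$ are continuous. Give $\Gamma$ the direct limit topology.
For an increasing sequence of compacta this topology is Hausdorff, and $\Gamma\times\Gamma$ is the direct limit of the spaces $\Gamma_r\times\Gamma_r$.
Hence $\Gamma$ is a Hausdorff topological group. Being a countable union of compacta, it has a countable network.

By a theorem of Arhangel'skii, a Hausdorff topological group with a countable network admits a coarser Hausdorff group topology with a countable base,
see \cite{arh-tkachenko}. In this topology the inclusions of $H$ and $X$ are continuous injections of compacta, and so they are embeddings. $\black$
\\

Fix such a topology and let $\pi:\Gamma\lo\Gamma/H$ be the projection. It is open and closed, and $\Gamma/H$ is separable metrizable.
\\\\
{\bf Cutting $\Gamma$ into pieces.} A {\it type} consists of an integer $k\geq1$, signs $\epsilon_1,\dots,\epsilon_k$, a box $D=D_1\times\dots\times D_l$ with factors in $\mathcal D$
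and a surjection $j:\{1,\dots,k\}\lo\{1,\dots,l\}$. A word with these signs is of this type if there is $y=(y_1,\dots,y_l)\in D$ with $q(x_i)=y_{j(i)}$ for all $i$.
There are countably many types, and every word is of at least one type.

The words of a given type form a compact subset of $H\times(X\times H)^k$. The reduced ones form an open subset of it, defined by conditions that do not involve $h_k$.
Write this open subset as a countable union of compacta $W$, each invariant under changing $h_k$.
The image $P\subset\Gamma$ of such a $W$ will be called a {\it piece}. We obtain countably many pieces. They cover $\Gamma\setminus H$, and $PH=P$ for each of them.
Since $W\lo P$ is a quotient map, the point $y$ defines a continuous map $\lambda:P\lo D$. It factors through a continuous map $\bar\lambda:\pi(P)\lo D$.

\begin{lemma}
\label{lines}
The fibers of $\lambda$ and $\bar\lambda$ are of $\dim\leq0$. The preimage of a line under $\lambda$ is of $\dim\leq m$, and its preimage under $\bar\lambda$ is of $\dim\leq n$.
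\end{lemma}
{\bf Proof.} Fix $y\in D$ and points $x_i\in q^{-1}(y_{j(i)})$. The tuples $(h_0,\dots,h_k)$ for which the word $h_0x_1^{\epsilon_1}\cdots x_k^{\epsilon_k}h_k$
represents an element of $\lambda^{-1}(y)$ form a compact subset of $H^{k+1}$. These words are reduced, since otherwise they could be shortened.
So this subset is mapped bijectively onto $\lambda^{-1}(y)$, and $\dim\lambda^{-1}(y)\leq 0$.
The set $\lambda^{-1}(y)$ is a union of cosets of $H$, so $\pi$ maps it onto $\bar\lambda^{-1}(y)$ by an open and closed map. Hence $\dim\bar\lambda^{-1}(y)\leq 0$.
As lines are of $\dim\leq n$, the assertion about $\bar\lambda$ follows from the Hurewicz theorem.

Let $L$ be the preimage under $\lambda$ of a line along which the coordinate $y_{j_0}$ varies, and take $i$ with $j(i)=j_0$.
We may assume that $\epsilon_i=1$, since otherwise we can pass to $L^{-1}$ and read the words backwards.
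We will define a map $\theta$ from $L$ onto a compactum of $\dim\leq m$ such that the value of $\theta$ determines $q(x_i)=y_{j_0}$.
The fibers of $\theta$ then lie in fibers of $\lambda$, and the Hurewicz theorem gives $\dim L\leq m$.
In each case below $\theta$ is a continuous function of a word in $W$ and, by $(\dagger)$, depends only on the element that the word represents.
So it is continuous on $L$.

{\it Case 1: $i=k$ or $\epsilon_{i+1}=1$.} Put $\theta=x_ih_i\in X$.

{\it Case 2: $\epsilon_{i+1}=-1$ and $j(i+1)\neq j_0$.} Let $\theta$ be the class of $(x_ih_i,x_{i+1})$ in the orbit space $(X\times X)/H$ of the diagonal action.
The point $x_{i+1}$ stays in one orbit $\bar xH$. So $\theta(L)$ lies in $(X\times\bar xH)/H$, which is homeomorphic to $X$.

{\it Case 3: $\epsilon_{i+1}=-1$ and $j(i+1)=j_0$.} Define $\theta$ as in Case 2. Now $x_ih_i=x_{i+1}h$ for a unique $h\in H$, and $h\neq1$ because the word is reduced.
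The pairs $(xh,x)$ form a copy of $X\times H$ in $X\times X$, on which $a\in H$ acts by $(x,h)\mapsto(xa,a^{-1}ha)$.
Map the orbit space of this copy to the space of conjugacy classes of $H$. The latter is a $0$-dimensional compactum, being an open and closed image of $H$.
The fiber over the class of $h$ is homeomorphic to $X/C(h)$. The compactum $\theta(L)$ misses the fiber over $1$.
By the hypothesis on centralizers and the Hurewicz theorem, $\dim\theta(L)\leq m$. $\black$
\\\\
{\bf Proof of Theorem \ref{realization}.} Apply Proposition \ref{selection} to the triples $(P,\lambda,m)$, where $P$ runs through the pieces.
If $n<\infty$, include the triples $(\pi(P),\bar\lambda,n)$ as well. This is allowed by Lemma \ref{lines}.
Let $S\subset Y$ be the resulting thick set and let $G$ be the subgroup of $\Gamma$ generated by $H$ and $q^{-1}(S)$.

Algebraically $G=H*F(S)$. So a reduced word represents an element of $G$ if and only if all its points $q(x_i)$ are in $S$. Thus for every piece $P$ we have
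$$G\cap P=\lambda^{-1}(D(S))\qquad\mbox{and}\qquad\pi(G)\cap\pi(P)=\bar\lambda^{-1}(D(S)).$$
The sets $G\cap P$, together with $H$, form a countable closed cover of $G$. By the sum theorem $\dim G\leq m$, and in the same way $\dim\pi(G)\leq n$.
On the other hand, $G$ contains $q^{-1}(S)$. Also $\pi$ induces an embedding of $Y$ into $\Gamma/H$, so $\pi(G)$ contains a copy of $S$.
By $(**)$ we get $\dim G=m$ and $\dim\pi(G)=n$.

Finally, $G=\pi^{-1}(\pi(G))$ and $\pi$ is open. Hence the coset space $G/H$ is homeomorphic to $\pi(G)$. $\black$

\section{Proof of Theorem \ref{main}}

For every finite $n\geq 1$ there is an $n$-dimensional compactum with $\p=1$. This is a case of Dranishnikov's realization theorem \cite{dranishnikov-survey};
see also \cite[Theorem 3.1]{dranishnikov-markov}.
The space of components of a compactum is $0$-dimensional, so by the Hurewicz theorem one of the components is $n$-dimensional.
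We obtain a continuum $Y_n$ with $\dim Y_n=n$ and $\p Y_n\leq 1$.
Let $Y_\infty$ be a one-point union of the continua $Y_n$ with diameters tending to $0$.
It is an infinite dimensional continuum and a countable union of finite dimensional compacta.
By the countable sum theorem for cohomological dimension \cite{dranishnikov-survey}, $\p Y_\infty\leq 1$.

Now let $1\leq m<n\leq\infty$. Theorem \ref{covering} gives a free action of a metrizable pro-$p$ group $H$ on a continuum $X_0$ with $X_0/H=Y_n$.
Put $X=X_0\sqcup([0,1]^m\times H)$, where $H$ acts on the second summand by translations. Then $\dim X=m$, and for $h\neq1$ the space
$$X/C(h)=X_0/C(h)\ \sqcup\ \big([0,1]^m\times H/C(h)\big)$$
is $m$-dimensional. The orbit space $X/H=Y_n\sqcup[0,1]^m$ is $n$-dimensional, and Theorem \ref{realization} provides the required group. $\black$

\section{Proof of Theorem \ref{abelian}}

In this section groups are written additively and $\T=\re/\z$. Let a compact abelian group $H$ act on $X$ and let $\chi:H\lo\T$ be a character.
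By a {\it $\chi$-function} we mean a map $u:X\lo\T$ with $u(xh)=u(x)+\chi(h)$ for all $x$ and $h$.
In the abelian setting the condition on centralizers is replaced by the existence of such functions.

\begin{proposition}
\label{abelian-realization}
Let a torsion-free compact metrizable $0$-dimensional abelian group $H$ act freely on a compactum $X$, with $\dim X=m$ and $\dim X/H=n$ both finite.
Assume that $X$ admits a $\chi$-function for every character $\chi$ of $H$.
Then $H$ is a topological subgroup of a precompact metrizable abelian group $G$ with $\dim G=m$ and $\dim G/H=n$.
\end{proposition}
{\bf Proof.} Replace $X$ by $X\times K$ and let $q:X\lo Y=X/H$ be the projection, so that $(**)$ holds again.
Choose a $\chi$-function for each of the countably many characters $\chi$. Add to them the functions $v\circ q \bmod 1$, where $v$ runs through a countable dense subset of $C(Y,\re)$;
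these are $\chi$-functions for $\chi=0$. We obtain a sequence of functions $u_i$ with corresponding characters $\chi_i$.

Let $E=\T^{\N}$. The characters $\chi_i$ embed $H$ in $E$, and we regard $H$ as a subgroup of $E$.
The map $e=(u_i):X\lo E$ satisfies $e(xh)=e(x)+h$. Let $\pi:E\lo E/H$ be the projection and let $\bar e:Y\lo E/H$ be induced by $e$.

Suppose that $\sum c_j\bar e(y_j)=0$ for integers $c_j$ and distinct points $y_j$. Then $\sum c_jv(y_j)\in\z$ for a dense set of functions $v$, and hence for all $v\in C(Y,\re)$.
This forces all $c_j$ to be zero. Thus the elements $\bar e(y)$, $y\in Y$, are distinct and linearly independent over $\z$.
In particular $\bar e$ and $e$ are embeddings.

Take a box $D=D_1\times\dots\times D_l$ with factors in $\mathcal D$, and non-zero integers $c_1,\dots,c_l$.
By independence, the map $y\mapsto\sum c_j\bar e(y_j)$ is a homeomorphism of $D$ onto a compactum $R\subset E/H$.
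Let $\bar\lambda:R\lo D$ be its inverse, and put $P=\pi^{-1}(R)$ and $\lambda=\bar\lambda\circ\pi:P\lo D$.

The preimage of a line under $\bar\lambda$ is of $\dim\leq n$. Its preimage under $\lambda$ lies in a translate of the compactum
$$L=\{c\,e(x)+h:\ x\in X,\ h\in H\}$$
for some integer $c\neq0$. Let us show that $\dim L\leq m$.
If $c\,e(x)+h=c\,e(x')+h'$ then $x'=xa$ for some $a\in H$, and $h-h'=ca$. Hence $c\,e(x)+h\mapsto h+cH$ defines a continuous map from $L$ to the $0$-dimensional group $H/cH$.
Its fibers are translates of $c\,e(X)$. The same computation with $h=h'=0$ shows that $x\mapsto c\,e(x)$ is injective, since $H$ is torsion-free.
So the fibers are homeomorphic to $X$, and $\dim L\leq m$ by the Hurewicz theorem.

Apply Proposition \ref{selection} to all the triples $(P,\lambda,m)$ and $(R,\bar\lambda,n)$ to get a thick set $S\subset Y$.
Let $Q$ be the subgroup of $E/H$ generated by $\bar e(S)$ and put $G=\pi^{-1}(Q)$. Then $G$ is precompact and metrizable, and $G/H=Q$.
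The sets $R$ cover $Q\setminus\{0\}$, and by independence
$$Q\cap R=\bar\lambda^{-1}(D(S))\qquad\mbox{and}\qquad G\cap P=\lambda^{-1}(D(S)).$$
The sum theorem gives $\dim G\leq m$ and $\dim Q\leq n$. Since $G$ contains $e(q^{-1}(S))$ and $Q$ contains $\bar e(S)$, both are equalities by $(**)$. $\black$
\\\\
{\bf Proof of Theorem \ref{abelian}.} Let $\Omega$ be a Kolmogorov--Pontrjagin surface for the prime $p$ \cite[Section 2]{levin-free}.
It is an inverse limit of finite $2$-complexes. The first one is a $2$-simplex, and each next one is obtained by replacing
every $2$-simplex $\Delta$ of a fine triangulation by the mapping cylinder of a covering $\partial\Delta\lo S^1$ whose degree is a positive power of $p$.
By \cite[Proposition 2.5]{levin-free}, $\Omega=\tilde\Omega/A_p$ for a free action of $A_p$ on a $1$-dimensional compactum $\tilde\Omega$.
By \cite[Remark 3.2]{levin-free}, $H^2(\Omega;\z)=0$.

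A character $\chi$ of $A_p$ has finite image, so it defines a locally trivial principal circle bundle $\tilde\Omega\times_\chi\T\lo\Omega$.
This bundle is trivial because $H^2(\Omega;\z)=0$, and a trivialization yields a $\chi$-function on $\tilde\Omega$.

Put $r=n-m\geq 1$ and $s=2m-n\geq 0$, and let $H=(A_p)^r$ act coordinatewise on $X=\tilde\Omega^r\times[0,1]^s$.
The action is free and $X/H=\Omega^r\times[0,1]^s$. A character $\chi$ of $H$ is a sum of characters of the factors, and the sum of the corresponding functions is a $\chi$-function on $X$.

It remains to compute the dimensions. The mod $p$ fundamental class of the initial simplex relative to its boundary lifts through all the bonding maps,
since the degrees of the coverings are divisible by $p$. Hence $\dim_{\z/p}\Omega=\dim\Omega=2$. Also $\dim_{\z/p}\tilde\Omega=1$, as for every $1$-dimensional compactum.
Cohomological dimension over a field is additive for products of compacta and does not exceed the covering dimension \cite{dranishnikov-survey}, while the covering dimension is subadditive.
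Therefore $\dim X=r+s=m$ and $\dim X/H=2r+s=n$, and Proposition \ref{abelian-realization} applies. $\black$

\begin{thebibliography}{99}

\bibitem{anderson-keisler} R. D. Anderson and J. E. Keisler, An example in dimension theory, Proc. Amer. Math. Soc. 18 (1967), 709--713.

\bibitem{arh-zero} A. V. Arhangel'skii, Any topological group is a quotient group of a zero-dimensional topological group, Soviet Math. Dokl. 23 (1981), 615--618.

\bibitem{arh-quotients} A. V. Arhangel'skii, Quotients with respect to locally compact subgroups, Houston J. Math. 31 (2005), 215--226.

\bibitem{arh-tkachenko} A. V. Arhangel'skii and M. Tkachenko, Topological groups and related structures, Atlantis Press/World Scientific, 2008.

\bibitem{dranishnikov-survey} A. N. Dranishnikov, Cohomological dimension theory of compact metric spaces, arXiv:math/0501523.

\bibitem{dranishnikov-markov} A. N. Dranishnikov, Cohomological dimension of Markov compacta, arXiv:math/0611028.

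\bibitem{dranishnikov-west} A. N. Dranishnikov and J. E. West, Compact group actions that raise dimension to infinity, Topology Appl. 80 (1997), 101--114.

\bibitem{engelking} R. Engelking, Theory of dimensions, finite and infinite, Heldermann Verlag, 1995.

\bibitem{gleason} A. M. Gleason, Spaces with a compact Lie group of transformations, Proc. Amer. Math. Soc. 1 (1950), 35--43.

\bibitem{kolmogorov} A. Kolmogoroff, \"Uber offene Abbildungen, Ann. of Math. 38 (1937), 36--38.

\bibitem{levin-rational} M. Levin, Resolving rational cohomological dimension via a Cantor group action, Algebr. Geom. Topol. 15 (2015), 2427--2437.

\bibitem{levin-free} M. Levin, Resolving compacta by free $p$-adic actions, arXiv preprint, 2019.

\bibitem{nagami} K. Nagami, Dimension-theoretical structure of locally compact groups, J. Math. Soc. Japan 14 (1962), 379--396.

\bibitem{raymond-williams} F. Raymond and R. F. Williams, Examples of $p$-adic transformation groups, Ann. of Math. 78 (1963), 92--106.

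\bibitem{tuncali-valov} H. M. Tuncali and V. Valov, On finite-to-one maps, Canad. Math. Bull. 48 (2005), 614--621.

\bibitem{yamanoshita} T. Yamanoshita, On the dimension of homogeneous spaces, J. Math. Soc. Japan 6 (1954), 151--159.

\end{thebibliography}

\end{document}
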